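\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ow}{\overline{w}}
\newcommand{\ds}{\Delta^{\#}_k}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wn}[1]{[\![#1]\!]}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
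\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[The optimal constant in the spectral gap]{The optimal constant in the spectral gap of the spin$^c$ Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Marinescu proved that the least positive eigenvalue $\nu_k$ of the square of the spin$^c$ Dirac operator twisted by $L^k$ is at least $2k\lambda-C$. We determine $\nu_k-2k\lambda$ up to $O(k^{-1/5})$, with no further hypothesis. This sequence converges for generic metrics and for almost K\"ahler metrics, where we compute the limit, and for real analytic data. It can fail to converge for a smooth positive line bundle on a flat abelian surface.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $(L,\nabla^L)$ is a hermitian line bundle with hermitian connection over a closed $2n$--manifold $X$, and the form $\omega=\frac{\ii}{2\pi}R^L$ is symplectic. We fix a hermitian bundle with hermitian connection $(E,\nabla^E)$ and a riemannian metric $g$. Write $\omega=g(J_0\cdot,\cdot)$ and $J=J_0(-J_0^2)^{-1/2}$. These data define the spin$^c$ Dirac operator $D_k$ on $\Omega^{0,\bullet}(X,L^k\otimes E)$. At each point there is an orthonormal basis $\{w_j\}$ of $T^{(1,0)}X$ with
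\[
R^L(w_i,\ow_j)=a_j\delta_{ij},\qquad 0<a_1\leqslant\dots\leqslant a_n .
\]
Put $\lambda=\min_Xa_1$ and $\Sigma=\{a_1=\lambda\}$, and let $\nu_k$ be the least positive eigenvalue of $D_k^2$. Ma and Marinescu \cite[Theorem 1.1]{MM1} proved that
\begin{equation}\label{gap}
\nu_k\geqslant 2k\lambda-C .
\end{equation}
Our aim is to find the true value of the term $-C$.

Let $F=\Lambda^{0,\mathrm{odd}}\otimes E$, with the connection given by the Clifford connection and $\nabla^E$. Let $A\geqslant0$ be the smooth endomorphism of $F$ which acts on $\ow^{j_1}\wedge\dots\wedge\ow^{j_q}\otimes E$ as $2(a_{j_1}+\dots+a_{j_q}-\lambda)$. A second hermitian endomorphism $W$ of $F$, built from curvature and torsion, is written down in \eqref{W}. For $x\in X$ and $Z=\sum_j(z_jw_j+\bar z_j\ow_j)\in T_xX$, set
\begin{equation}\label{P}
P_{k,x}(Z)=\Big(kA+\sqrt k\,\nabla_ZA+\tfrac12\nabla^2_{Z,Z}A+W\Big)_x ,
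\end{equation}
the derivatives being taken along geodesics. Let $\cF_x\subset L^2(T_xX)$ be the Fock space of functions $p(z)\exp(-\frac12\sum a_j|z_j|^2)$ with $p$ entire. Let $\cF_{x,N}$ be the subspace where $p$ is a polynomial of degree at most $N$. Define
\begin{equation}\label{m}
m_{k,N}=\min_{x\in X}\ \min\Big\{\int_{T_xX}\langle P_{k,x}f,f\rangle\,dZ\;:\;f\in\cF_{x,N}\otimes F_x,\ \norm f=1\Big\}.
\end{equation}
The inner minimum is the least eigenvalue of an explicit finite matrix.

\begin{theorem}\label{main}
There exist $C,k_0>0$ such that for all integers $k\geqslant k_0$ and $1\leqslant N\leqslant k^{1/5}$,
\begin{equation}\label{maineq}
|\nu_k-2k\lambda-m_{k,N}|\leqslant C/N .
\end{equation}
In particular $\nu_k=2k\lambda+m_{k,\lfloor k^{1/5}\rfloor}+O(k^{-1/5})$. The numbers $m_{k,N}$ are bounded in this range.
\end{theorem}

Nothing is assumed about the set $\Sigma$, and the eigenvalues $a_j$ may cross in any way. The order $1/N$ cannot be improved (Remark \ref{sharp}). We make no claim about the optimality of the exponent $1/5$.

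In most cases the theorem gives a two-term expansion. For $x\in\Sigma$, let $\pi_0$ be the orthogonal projection onto $\Ker A_x$, and let $A^{-1}$ denote the inverse of $A_x$ on $(\Ker A_x)^\perp$, extended by $0$. Set
\begin{equation}\label{W0}
W_0=\pi_0\Big(W+\sum_ja_j^{-1}(\nabla_{w_j}A)A^{-1}(\nabla_{\ow_j}A)\Big)\pi_0\in\End(\Ker A_x).
\end{equation}
If $a_1$ is smooth near $x$, write $\Hess a_1=2\pi\omega(\cdot,\Phi\,\cdot)$, let $\Tr^+\Phi$ be the sum of the positive eigenvalues of $\ii\Phi$, and put
\begin{equation}\label{mu}
\mu(x)=\Tr^+\Phi+\sum_ja_j^{-1}\Hess a_1(w_j,\ow_j).
\end{equation}
Finally, let $T_{ijl}=g([\ow_i,\ow_j],\ow_l)$; up to normalization this is the Nijenhuis tensor. With $R^{1,0}$ the curvature of the connection $\nabla^{1,0}$ induced on $T^{(1,0)}X$ by the Levi--Civita connection, let
\[
\Ric'_{l\bar m}=\Tr R^{1,0}(w_l,\ow_m),\qquad \Ric''_{l\bar m}=\sum_jg\big(R^{1,0}(w_j,\ow_j)w_l,\ow_m\big).
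\]

\begin{corollary}\label{limit}
The limit $c_\infty=\lim_{k\to\infty}(\nu_k-2k\lambda)$ exists in the following cases.
\begin{enumerate}
\item[(i)] The multiplicity of $a_1$ is locally constant near $\Sigma$. Then
\[
c_\infty=\min_{x\in\Sigma}\big(\mu(x)+\min\Spec W_0(x)\big).
\]
For fixed $(\omega,J)$, this covers an open dense set of $J$--invariant metrics.
\item[(ii)] $J_0=J$. Then $\lambda=2\pi$, and $c_\infty$ is the minimum of
\begin{equation}\label{ak}
\sum_{l,m}\Big\langle\Big(\Ric'_{l\bar m}+\Ric''_{l\bar m}+2R^E(w_l,\ow_m)-\frac13\sum_{i,j}\overline{T_{lij}}\,T_{mij}\Big)u_l,u_m\Big\rangle
\end{equation}
over $x\in X$ and $u_1,\dots,u_n\in E_x$ with $\sum|u_l|^2=1$.
\item[(iii)] $X$, $g$ and $\omega$ are real analytic.
\end{enumerate}
\end{corollary}

In these cases \eqref{gap} holds for large $k$ if $C>-c_\infty$, and fails for large $k$ if $C<-c_\infty$. One would expect the limit to exist always. It does not, so the dependence of \eqref{m} on $k$ is necessary.

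\begin{theorem}\label{counter}
There is a holomorphic line bundle with a smooth metric of positive curvature over a flat abelian surface such that, for trivial $E$, the sequence $\nu_k-2k\lambda$ does not converge.
\end{theorem}

The holomorphic form of \eqref{gap} is due to Bismut and Vasserot \cite{BV}, and its symplectic precursors are \cite{GU,BU,Bra}. Later Kordyukov \cite{K3} and Charles \cite{Ch} located the spectrum of Bochner--Schr\"odinger operators near the local Landau levels, with errors that do not resolve the constant term. For \emph{scalar} wells that term is governed by Melin's inequality \cite{Me}. See Helffer--Kordyukov \cite{HK} for surfaces, Kordyukov \cite{K2} for non-degenerate wells of the Bochner Laplacian, and Deleporte \cite{De} for a Melin estimate for scalar Toeplitz operators on K\"ahler manifolds. These are the closest results to ours, and $\mu$ is the Melin invariant appearing there. Our well $A$ is a matrix. Melin's inequality for certain classes of systems is discussed by Brummelhuis \cite{Bru}.

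Our proof starts from the Lichnerowicz formula, as in \cite{MM1}. It combines a Schur complement reduction with a localization in a norm adapted to $A$. It uses the estimates of the generalized Bergman kernel from \cite{MM2,K1,KMM}. The polynomial behind Theorem \ref{counter} is borrowed from D'Angelo's example of the failure of semicontinuity of the type \cite{DA}.

Section \ref{s2} reduces the problem to a Toeplitz operator with matrix symbol. Section \ref{s3} localizes this operator and proves Theorem \ref{main}. Corollary \ref{limit} and Theorem \ref{counter} are proved in Section \ref{s4}, and Section \ref{s5} treats coverings.

\section{The Lichnerowicz formula and the lowest band}\label{s2}

In what follows $k$ is large, and $c,C$ are positive constants independent of $k$, of $N$ and of points of $X$. Pointwise and $L^2$ hermitian products are written $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$, while $g$ is extended complex bilinearly. We write $\nabla=\nabla'+\nabla''$ for the splitting of a connection into types.

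The Clifford action is $\mathbf c(w_j)=\sqrt2\,\ow^j\wedge$, $\mathbf c(\ow_j)=-\sqrt2\,i_{\ow_j}$, and $D_k=\sum\mathbf c(e_l)\nabla_{e_l}$ for an orthonormal frame $\{e_l\}$ of $TX$. Let $\tau=\sum a_j$ and $\ds=\nabla^*\nabla-k\tau$. With $K$ the scalar curvature, put
\[
V=\tfrac14K+\sum_{l<m}\big(R^E+\tfrac12\Tr R^{1,0}\big)(e_l,e_m)\,\mathbf c(e_l)\mathbf c(e_m).
\]
On sections of $L^k\otimes F$, the Lichnerowicz formula \cite[Theorem 2.2]{MM1} reads
\begin{equation}\label{Lich}
H_k:=D_k^2-2k\lambda=\ds+kA+V .
\end{equation}
We use two results of \cite[Theorem 2.5, Corollary 1.2]{MM1}, valid for every auxiliary bundle and in particular for $F$:
\begin{gather}
\norm{D_ks}^2\geqslant(2k\lambda-C)\norm s^2\quad\text{if $s$ has no component of degree $0$},\label{G1}\\
\Spec\ds\subset(-C,C)\cup(2k\lambda-C,\infty).\label{G2}
\end{gather}
The operator $D_k^2$ has the same non-zero spectrum on even and on odd forms. Hence \eqref{G1} gives
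\begin{equation}\label{nu}
\nu_k-2k\lambda=\inf\Spec H_k .
\end{equation}
Let $\cH_k\subset L^2(X,L^k\otimes F)$ be the spectral space of $\ds$ for the bounded interval in \eqref{G2}. Let $\Pi$ be the orthogonal projection onto it, and $\Pi^\perp=1-\Pi$.

Let $\Theta=g(J\cdot,\cdot)$ and $\theta=\frac{\ii}2(d^*\Theta)^{0,1}$. Since $\ii\,d^*\Theta=2(\theta-\bar\theta)$, the function $d^*\theta$ is real. Define
\begin{equation}\label{W}
\begin{gathered}
\rho_0=\sum_jR^F(w_j,\ow_j)-2d^*\theta-2|\theta|^2,\qquad
\rho=\rho_0+\sum_{i,j,l}\frac{a_l\,|T_{ijl}|^2}{a_i+a_j+a_l},\\
S=\sum_ja_j^{-1}(\nabla_{w_j}A)(A+2a_j)^{-1}(\nabla_{\ow_j}A),\qquad W=V+\rho-S .
\end{gathered}
\end{equation}
Factors such as $a_j^{-1}$, $(A+2a_j)^{-1}$ and $(a_i+a_j+a_l)^{-1}$ represent inverses of smooth positive endomorphisms of tensor bundles. So these expressions are smooth tensors even where the $a_j$ cross.

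\begin{lemma}\label{BK}
For every smooth section $s$ of $L^k\otimes F$,
\[
(\ds s,s)=2\norm{\nabla''s+\theta\otimes s}^2+(\rho_0s,s).
\]
\end{lemma}

\begin{proof}
The $1$--form $\gamma=\langle\nabla s,s\rangle$ satisfies
\[
\ii\,g(d\gamma,\Theta)=\sum_jd\gamma(w_j,\ow_j)=\Big\langle\Big(k\tau+\sum_jR^F(w_j,\ow_j)\Big)s,s\Big\rangle+|\nabla''s|^2-|\nabla's|^2 .
\]
As $\gamma+\bar\gamma=d|s|^2$, the integral of the left side is
\[
2\int_Xg(\gamma,\theta-\bar\theta)=2\big((d^*\theta)s,s\big)-4\re(\nabla''s,\theta\otimes s).
\]
Solve for $\norm{\nabla's}^2$ and complete the square.
\end{proof}

In the rest of this section tensors are differentiated with the hermitian connection $\nabla^{1,0}\oplus\nabla^{0,1}$. Symbols such as $\nabla_{\bar m}\nabla_ls$ denote components of iterated covariant derivatives in the basis $\{w_j,\ow_j\}$ at the point considered. For a tensor $s$ with values in $L^k\otimes F$ and unit vectors $U,U'$,
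\begin{equation}\label{comm}
\nabla^2_{U,U'}s-\nabla^2_{U',U}s=kR^L(U,U')s+O(|s|+|\nabla s|).
\end{equation}
The remainder is linear in $(s,\nabla s)$, with smooth coefficients independent of $k$. The letter $u$ denotes a unit vector of $\cH_k$. For sections, $O(k^r)$ is a bound in $L^2$ that is uniform in $u$.

\begin{lemma}\label{calc}
We have $\nabla^pu=O(k^{p/2})$ and $\nabla^p\nabla''u=O(k^{p/2})$ for $p=0,1,2$. If $(G_{lm})$ and $(G_j)$ are fixed smooth tensors with values in $\End F$, then
\begin{align}
\nabla_{\bar m}\nabla_i\nabla_lu&=-ka_m(\delta_{mi}\nabla_lu+\delta_{ml}\nabla_iu)+O(k),\label{c1}\\
\sum_{l,m}(G_{lm}\nabla_lu,\nabla_mu)&=k\sum_l(a_lG_{ll}u,u)+O(k^{1/2}),\label{c2}\\
\ds\sum_jG_j\nabla_ju&=2k\sum_ja_jG_j\nabla_ju+O(k).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Write $\Delta=\nabla^*\nabla$. Integration by parts and \eqref{comm} give, for tensors $s$,
\begin{equation}\label{ell}
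\norm{\nabla s}^2\leqslant\norm{\Delta s}\norm s,\qquad\norm{\nabla^2s}\leqslant C(\norm{\Delta s}+k\norm s).
\end{equation}
Since $\Delta u=O(k)$, this bounds $\nabla^pu$. Lemma \ref{BK} gives $\nabla''u=O(1)$. The same holds for $\nabla''\ds u$, because $\ds$ is uniformly bounded on $\cH_k$. Hence $\nabla''\Delta u=O(k)$. By \eqref{comm}, and because $R^L$ has type $(1,1)$,
\[
(\Delta\nabla''u-\nabla''\Delta u)(\ow_j)=-2ka_j\nabla_{\bar j}u+O(k|u|+|\nabla u|+|\nabla^2u|).
\]
Thus $\Delta\nabla''u=O(k)$, and \eqref{ell} bounds $\nabla^p\nabla''u$. By \eqref{comm} again,
\begin{equation}\label{c0}
\nabla_{\bar m}\nabla_lu=-ka_l\delta_{lm}u+r_{lm},\qquad r=O(k^{1/2}),\quad\nabla r=O(k).
\end{equation}
To get \eqref{c1}, commute $\nabla_{\bar m}$ with $\nabla_i$ and use \eqref{c0}. To get \eqref{c2}, integrate by parts and use \eqref{c0}. Finally, by Lemma \ref{BK}, $\ds+2\sum_i\nabla_i\nabla_{\bar i}$ is of first order in $\nabla$ with coefficients independent of $k$. So \eqref{c0} also gives \eqref{c3}.
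\end{proof}

The next statement identifies, for an arbitrary metric, the spectral density of Guillemin and Uribe \cite{GU}. When $J_0=J$, the last sum in $\rho$ is $\frac1{24}|\nabla J|^2$, in agreement with \cite[Theorem 0.2]{MM2}.

\begin{proposition}\label{density}
$(\ds u,u)=(\rho u,u)+O(k^{-1/2})$.
\end{proposition}

\begin{proof}
Put $\alpha=\nabla''u+\theta\otimes u=\sum\ow^j\otimes\alpha_j$, so that $\alpha=O(1)$. The $(1,0)$--part of the torsion evaluated on $(\ow_i,\ow_j)$ is $-\sum_lT_{ijl}w_l$. Together with Lemma \ref{BK} and $\ds u=O(1)$, this gives
\begin{equation}\label{sys}
\nabla_{\bar i}\alpha_j-\nabla_{\bar j}\alpha_i=\sum_lT_{ijl}\nabla_lu+O(1),\qquad\sum_j\nabla_j\alpha_j=O(1).
\end{equation}
We construct another solution of \eqref{sys}. Let
\[
\beta_{ij}=\frac1k\sum_l\frac{T_{ijl}\nabla_lu}{a_i+a_j+a_l}=O(k^{-1/2}),\qquad\alpha^0_j=-\sum_i\nabla_i\beta_{ij}=O(1).
\]
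Since $\beta$ is skew and $R^L(w_i,w_j)=0$, \eqref{comm} gives $\sum\nabla_j\alpha_j^0=O(1)$. By \eqref{c1},
\[
\nabla_{\bar i}\alpha^0_j=\sum_l\frac{a_i(T_{ijl}+T_{lji})}{a_i+a_j+a_l}\nabla_lu+O(1).
\]
The identity $dR^L(\ow_i,\ow_j,\ow_l)=0$ says that $a_lT_{ijl}+a_iT_{jli}+a_jT_{lij}=0$. It follows that $\alpha^0$ also satisfies the first equation of \eqref{sys}.

For the Dirac operator with auxiliary bundle $F$ we therefore have $D_k(\alpha-\alpha^0)=O(1)$. By \eqref{G1}, $\alpha-\alpha^0=O(k^{-1/2})$. Modulo $O(k^{-1/2})$, \eqref{sys} and \eqref{c2} now yield
\begin{align*}
\norm\alpha^2\equiv(\alpha,\alpha^0)\equiv\sum_{i,j}(\nabla_{\bar i}\alpha_j,\beta_{ij})
&\equiv\frac12\sum_{i,j,l}(T_{ijl}\nabla_lu,\beta_{ij})\\
&\equiv\frac12\sum_{i,j,l}\Big(\frac{a_l|T_{ijl}|^2}{a_i+a_j+a_l}u,u\Big).
\end{align*}
Lemma \ref{BK} concludes the proof.
\end{proof}

Let $t_k$ be the bottom of the spectrum of the Toeplitz operator $\Pi(kA+W)\Pi$ on $\cH_k$. We show in Section \ref{s3}, without using the following theorem, that $t_k$ is bounded.

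\begin{theorem}\label{reduction}
$\inf\Spec H_k=t_k+O(k^{-1/2})$.
\end{theorem}

\begin{proof}
Set
\[
\psi=\sum_ja_j^{-1}(\nabla_{\bar j}A)\nabla_ju,\qquad
\varphi=\frac1k\sum_ja_j^{-1}(A+2a_j)^{-1}(\nabla_{\bar j}A)\nabla_ju,\qquad v=\Pi^\perp\varphi .
\]
Then $\psi=O(k^{1/2})$ and $v=O(k^{-1/2})$. By the Leibniz rule and Lemma \ref{calc},
\[
\ds(Au)=-2\sum_j(\nabla_{\bar j}A)\nabla_ju+O(1).
\]
So \eqref{c3} gives $\ds(kAu+\psi)=O(k)$, and \eqref{G2} gives $\Pi^\perp(kAu+\psi)=O(1)$.

Applying $\Pi$ to \eqref{c3} shows that $\Pi\sum a_jG_j\nabla_ju=O(1)$ for every $G$. Hence $\Pi\varphi=O(k^{-1})$. Also $H_k\varphi=\psi+O(1)$ by \eqref{c3}. Since $\norm{H_k\Pi}\leqslant Ck$, we obtain
\begin{equation}\label{corr}
H_kv=\psi+O(1),\qquad\Pi^\perp H_k(u+v)=O(1).
\end{equation}
Thus $(H_k(u+v),v)=O(k^{-1/2})$. Modulo $O(k^{-1/2})$, Proposition \ref{density} and \eqref{c2} give
\begin{equation}\label{energy}
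\begin{split}
(H_k(u+v),u+v)&\equiv(H_ku,u)-(H_kv,v)\\
&\equiv(H_ku,u)-(\psi,\varphi)\equiv((kA+W)u,u).
\end{split}
\end{equation}
As $\norm{u+v}^2=1+O(k^{-1})$, this proves the upper bound.

For the lower bound, note that $v$ depends linearly on $u$. Write an arbitrary smooth section as $s=u+v+w$, with $u=\Pi s$ (no longer normalized) and $w\perp\cH_k$. By \eqref{corr}, \eqref{energy}, \eqref{G2} and $A\geqslant0$,
\begin{align*}
(H_ks,s)&\geqslant(t_k-Ck^{-1/2})\norm u^2-C\norm u\norm w+(2k\lambda-C)\norm w^2\\
&\geqslant(t_k-C'k^{-1/2})\norm u^2+k\lambda\norm w^2 .
\end{align*}
Moreover $0\leqslant\norm s^2-\norm u^2\leqslant Ck^{-1}\norm u^2+2\norm w^2$. Since $t_k$ is bounded, we get $(H_ks,s)\geqslant(t_k-C''k^{-1/2})\norm s^2$.
\end{proof}

\section{Localization of the Toeplitz operator}\label{s3}

In view of \eqref{nu} and Theorem \ref{reduction}, Theorem \ref{main} follows from the next result. It holds for any smooth hermitian endomorphisms $A$ and $W$ with $A\geqslant0$ and $\Ker A_x\neq0$ for some $x$.

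\begin{theorem}\label{melin}
For large $k$ and $1\leqslant N\leqslant k^{1/5}$, we have $|m_{k,N}|\leqslant C$ and $|t_k-m_{k,N}|\leqslant C/N$.
\end{theorem}

Adding a constant to $W$ shifts $t_k$ and $m_{k,N}$ equally, so we assume $W\geqslant1$ in this section.

\subsection{The kernel of $\Pi$ in an adapted norm}
The orthogonal projection onto $\cF_x$ has kernel
\[
\cP_x(Z,Z')=\prod_j\frac{a_j}{2\pi}\exp\Big(-\frac{a_j}2\big(|z_j|^2+|z_j'|^2-2z_j\bar z_j'\big)\Big)=\cP_x(Z-Z',0)\,e^{-\frac12R^L_x(Z',Z)} .
\]
We quote two estimates for the kernel of $\Pi$. By \cite[Theorem 1.2]{KMM},
\begin{equation}\label{K1}
|\Pi(x,y)|\leqslant Ck^ne^{-c\sqrt k\,d(x,y)} .
\end{equation}
Next, there is $\varepsilon_0>0$ with the following property. Let $x=\exp_yY$ with $|Y|<\varepsilon_0$, and identify the fibres over $x$ and $y$ by parallel transport. Let $\kappa_y$ be the volume density in normal coordinates at $y$. Then
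\begin{equation}\label{K2}
\Big|k^{-n}\Pi(x,y)-\kappa_y(Y)^{-\frac12}\big(1+k^{-\frac12}p_y(\sqrt kY)\big)\cP_y(\sqrt kY,0)\Big|\leqslant Ck^{-1}e^{-c\sqrt k|Y|},
\end{equation}
where $p_y$ is a \emph{scalar} polynomial of degree at most $3$ with bounded coefficients. This is \cite[Theorem 1]{K1} with $Z'=0$. The additive term $O(k^{-\infty})$ there is absorbed by taking a geometric mean with \eqref{K1}. The polynomial is scalar because this coefficient is computed in \cite[\S1.5]{MM2} from the operators $\cL_0$ and $\mathcal O_1$ of \cite[Theorem 1.4]{MM2} alone, and both are scalar.

On the fibres of $F$ and of $L^k\otimes F$, and on sections, define
\[
[v]_x=\langle(kA+W)_xv,v\rangle^{1/2},\qquad\wn s^2=\int_X[s(x)]_x^2\,dv_X(x).
\]
Then $|v|\leqslant[v]_x\leqslant C\sqrt k|v|$. If $v$ is parallel along a unit speed geodesic, the function $b=\langle Av,v\rangle\geqslant0$ satisfies $|b''|\leqslant C|v|^2$ on $\R$. Hence $b'^2\leqslant2C|v|^2b$ (Glaeser's inequality), so $\sqrt b$ is Lipschitz. For parallel transport along a geodesic of length $\ell$ from $y$ to $x$, we get
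\begin{equation}\label{slow}
[v]_x\leqslant C(1+\sqrt k\,\ell)[v]_y .
\end{equation}
The non-scalar part of \eqref{K2} has size $k^{-1}$, which compensates the factor $\sqrt k$ between the two norms. So \eqref{K1}--\eqref{slow} give, with a smaller $c$,
\begin{equation}\label{K3}
[\Pi(x,y)v]_x\leqslant Ck^ne^{-c\sqrt k\,d(x,y)}[v]_y .
\end{equation}

Let $1\leqslant R\leqslant k^{1/6}$. Choose real functions $\chi_i$, supported in balls $B(x_i,R/\sqrt k)$, with $\sum\chi_i^2=1$ and $\sum|d\chi_i|^2\leqslant CkR^{-2}$.

\begin{lemma}\label{ims}
For $u\in\cH_k$ we have $\sum_i\wn{\Pi\chi_iu}^2=(1+O(R^{-2}))\wn u^2$. The same holds for the norm $\norm\cdot$.
\end{lemma}

\begin{proof}
Write $\Pi\chi_iu=\chi_iu+K_iu$, where $K_i$ has kernel $(\chi_i(y)-\chi_i(x))\Pi(x,y)$. Expanding the squares, we find
\[
\Big|\sum_i\wn{\Pi\chi_iu}^2-\wn u^2\Big|\leqslant2\wn u\,\wn{\textstyle\sum_i\chi_iK_iu}+\sum_i\wn{K_iu}^2 .
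\]
Put $\eta(x,y)=\sum_i(\chi_i(x)-\chi_i(y))^2\leqslant CkR^{-2}d(x,y)^2$. The kernel of $\sum\chi_iK_i$ is $-\frac12\eta\,\Pi$. The $\ell^2$--valued kernel of $(K_i)_i$ has $\sqrt\eta$ times the norm of $\Pi(x,y)$. Schur's test and \eqref{K3} bound both terms by $CR^{-2}\wn u^2$. For $\norm\cdot$, use \eqref{K1}.
\end{proof}

\subsection{Comparison with the Fock space}
Fix $x_0\in X$ and a unit vector of $L_{x_0}$. For $Z\in T_{x_0}X$, identify the fibre of $L^k\otimes F$ at $\exp_{x_0}(Z/\sqrt k)$ with $F_{x_0}$ by radial parallel transport. This gives norms $[\,\cdot\,]_Z$ on $F_{x_0}$. For $f:T_{x_0}X\to F_{x_0}$, put
\[
\wn f^2=\int[f(Z)]_Z^2\,dZ,\qquad\wn f_0^2=\int[f(Z)]_0^2\,dZ .
\]
By \eqref{slow},
\begin{equation}\label{frozen}
C^{-1}(1+|Z|)^{-1}[v]_0\leqslant[v]_Z\leqslant C(1+|Z|)[v]_0 .
\end{equation}
For a section $s$ supported near $x_0$, let $\hat s(Z)=k^{-n/2}(\kappa_{x_0}^{1/2}s)(Z/\sqrt k)$. The map $s\mapsto\hat s$ preserves $\norm\cdot$ and $\wn\cdot$. Write $\cP=\cP_{x_0}$, and let $\cP_N$ be the orthogonal projection onto $\cF_{x_0,N}$.

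\begin{lemma}\label{compare}
If $s\in L^2$ is supported in $B(x_0,R/\sqrt k)$, then
\[
\big|\wn{\Pi s}-\wn{\cP\hat s}\big|+\big|\norm{\Pi s}-\norm{\cP\hat s}\big|\leqslant C\big(R^3k^{-1/2}+R^{-2}\big)\wn s .
\]
\end{lemma}

\begin{proof}
Let $|Z|,|Z'|\leqslant2R$, and let $x,y$ be the corresponding points. In normal coordinates $Y$ at $x_0$ and in the radial gauge, the connection form of $F$ is $O(|Y|)$, and that of $L$ is $\frac12R^L_{x_0}(Y,\cdot)+O(|Y|^2)$. The geodesic from $y$ to $x$ differs from the straight segment by $O(R|Z-Z'|^2k^{-3/2})$ in $C^1([0,1])$. So parallel transport along it equals
\begin{equation}\label{transport}
\Id+O(R^2/k)\ \text{ in }F,\qquad e^{-\frac12R_{x_0}^L(Z',Z)}+O(R^3k^{-1/2})\ \text{ in }L^k .
\end{equation}
The volume densities are $1+O(R^2/k)$, and
\[
\cP_y(\sqrt k\exp_y^{-1}x,0)=\cP(Z-Z',0)+O\big(Rk^{-1/2}e^{-c|Z-Z'|}\big).
\]
By \eqref{K2}, the kernel of $\Pi$ in the variables $Z,Z'$ is therefore $\cP+\sigma+r$, where $\sigma$ is scalar and
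\[
|\sigma|+\sqrt k\,|r|\leqslant CR^3k^{-1/2}e^{-c|Z-Z'|} .
\]
By \eqref{slow} and \eqref{transport}, $[v]_Z\leqslant C(1+|Z-Z'|)[v]_{Z'}$ in this region. Schur's test shows that on $\{|Z|\leqslant2R\}$ the difference of $\Pi s$ and $\cP\hat s$ has $\wn\cdot$--norm at most $CR^3k^{-1/2}\wn s$. Outside this ball each of them has $\wn\cdot$--norm at most $Ce^{-cR}\wn s$, by \eqref{K3} and by \eqref{frozen} respectively. Since $\norm\cdot\leqslant\wn\cdot$, the lemma follows.
\end{proof}

\begin{lemma}\label{fock}
There is $\Lambda\geqslant1$ such that, for $N\geqslant1$, $f\in\cF_{x_0,N}$ and $h\in L^2$ supported in $\{|Z|\leqslant\sqrt N/\Lambda\}$,
\begin{align}
\norm{(1+|Z|)^{3/2}f}^2&\leqslant CN^{3/2}\norm f^2,\label{f1}\\
\norm{(1+|Z|)\mathbf 1_{|Z|\geqslant\Lambda\sqrt N}f}&\leqslant Ce^{-N}\norm f,\label{f2}\\
\norm{(1+|Z|)(\cP-\cP_N)h}&\leqslant Ce^{-N}\norm h.\label{f3}
\end{align}
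The same holds for $F_{x_0}$--valued functions, with either of the norms $\norm\cdot$ and $\wn\cdot_0$.
\end{lemma}

\begin{proof}
Let $t=\sum a_j|z_j|^2$, which is comparable to $|Z|^2$. The normalized monomials $e_\alpha\in\cF_{x_0}$ are orthogonal for every weight depending only on $t$. Under the measure $|e_\alpha|^2dZ$, the variable $t$ has density $t^{p-1}e^{-t}/(p-1)!$, where $p=|\alpha|+n$. This gives \eqref{f1}. It also gives $\int e^{t/2}|e_\alpha|^2=2^p$, whence \eqref{f2} for large $\Lambda$.

If $|\alpha|>N$ and $t\leqslant\delta N$ on the support of $h$, then
\[
|(h,e_\alpha)|^2\leqslant\frac{(\delta N)^p}{p!}\norm h^2\leqslant(e\delta)^p\norm h^2 .
\]
Since $\norm{(1+|Z|)e_\alpha}\leqslant C\sqrt p$, summation over $\alpha$ gives \eqref{f3} for small $\delta$. For the last assertion, argue componentwise in a basis orthonormal for the constant fibre norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{melin}]
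Let $m'_{k,N}$ be the minimum of $\wn f^2$ over all $x_0$ and all unit $f\in\cF_{x_0,N}\otimes F_{x_0}$. By Taylor's formula along geodesics, $(kA+W)(\exp_{x_0}(Z/\sqrt k))$ differs from $P_{k,x_0}(Z)$ by $O(k^{-1/2}(1+|Z|)^3)$ for all $Z$. So \eqref{f1} gives
\begin{equation}\label{taylor}
|m_{k,N}-m'_{k,N}|\leqslant CN^{3/2}k^{-1/2}\leqslant C/N .
\end{equation}
Taking $f=e_0\otimes v$ with $A_{x_0}v=0$ and using \eqref{frozen}, we see that $1\leqslant m'_{k,N}\leqslant C$. It suffices to compare $t_k$ and $m'_{k,N}$ when $N$ is at least a large constant $N_0$. Indeed, the case $N=N_0$ bounds $t_k$, which settles $N<N_0$. In both steps below $R$ is comparable to $\sqrt N$, so the errors in Lemmas \ref{ims} and \ref{compare} are $O(1/N)$.

\emph{Upper bound.} Let $(x_0,f)$ realize $m'_{k,N}$. Put $R=\Lambda\sqrt N$, and define $s$ by $\hat s=\mathbf 1_{|Z|<R}f$. By \eqref{f2} and \eqref{frozen}, $\wn f_0\leqslant2\wn{\hat s}_0\leqslant CR$. The projection $\cP$ is bounded on $L^2((1+|Z|)^2dZ)$. Hence \eqref{frozen} and \eqref{f2} give
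\[
\wn{\cP\hat s-f}=\wn{\cP(\mathbf 1_{|Z|\geqslant R}f)}\leqslant CRe^{-N}.
\]
By Lemma \ref{compare}, $\wn{\Pi s}^2\leqslant m'_{k,N}+C/N$ and $\norm{\Pi s}^2\geqslant1-C/N$. Thus $t_k\leqslant m'_{k,N}+C/N$.

\emph{Lower bound.} Take a unit $u\in\cH_k$ with $\wn u^2\leqslant t_k+1/N\leqslant C$. Put $R=\sqrt N/\Lambda$, and let $f_i=\cP_N\widehat{\chi_iu}$, formed at the point $x_i$. By \eqref{f3} and \eqref{frozen},
\[
\wn{\cP\widehat{\chi_iu}-f_i}\leqslant CRe^{-N}\wn{\chi_iu}.
\]
We have $\sum\wn{\chi_iu}^2=\wn u^2$. So Lemmas \ref{ims} and \ref{compare}, with the triangle inequality in $\ell^2$, give
\[
\sum_i\wn{f_i}^2\leqslant t_k+C/N,\qquad\sum_i\norm{f_i}^2\geqslant1-C/N .
\]
As $\wn{f_i}^2\geqslant m'_{k,N}\norm{f_i}^2$ for each $i$, we conclude that $t_k\geqslant m'_{k,N}-C/N$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Applications of Theorem \ref{main}}\label{s4}

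We return to the unshifted $W$. By \eqref{taylor}, we may replace $m_{k,N}$ in Theorem \ref{main} by the minimum $m'_{k,N}$ of
\[
Q_{k,x}(f)=\int\big\langle(kA+W)(\exp_x(Z/\sqrt k))f,f\big\rangle\,dZ .
\]
We will fix $N$, let $k\to\infty$, and then let $N\to\infty$.

Let $(x_k,f_k)$ be minimizers. Local frames identify the spaces $\cF_{x,N}\otimes F_x$ with one finite dimensional space. So every subsequence has a further subsequence along which
\begin{equation}\label{sub}
x_k\to x\in\Sigma,\qquad f_k\to f\in\cF_{x,N}\otimes\Ker A_x,\qquad\norm f=1 .
\end{equation}
Here $A_xf=0$, and hence $x\in\Sigma$, because $Q_{k,x_k}(f_k)$ is bounded.

On $\cF_x$ the multiplication operators $z_j$ satisfy $[z_i^*,z_j]=a_j^{-1}\delta_{ij}$. It follows that, for $h_j\in\cF_{x,N}\otimes F_x$,
\begin{equation}\label{hankel}
\Big\|(1-\cP_x)\sum_j\bar z_jh_j\Big\|^2=\sum_ja_j^{-1}\norm{h_j}^2 .
\end{equation}

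\begin{proof}[Proof of Corollary \ref{limit} (i)]
Near $\Sigma$, the function $a_1$ and the projection $\pi_0$ onto the lowest eigenspace of $A$ are smooth. With $\pi_1=1-\pi_0$,
\begin{equation}\label{split}
A=2(a_1-\lambda)\pi_0+A\pi_1,\qquad A\pi_1\geqslant c\,\pi_1 .
\end{equation}
Differentiating $A\pi_0=2(a_1-\lambda)\pi_0$ at $x\in\Sigma$ gives $(\nabla\pi_1)\pi_0=A^{-1}(\nabla A)\pi_0$.

Put $q(Z)=\Hess_xa_1(Z,Z)\geqslant0$. Under the Bargmann transform, $\cP_xq\cP_x$ is the Weyl quantization of $q+\sum a_j^{-1}\Hess a_1(w_j,\ow_j)$ for the symplectic form $2\pi\omega$. The lower bound of the Weyl quantization of a non-negative quadratic form is its positive trace \cite{Me}. Hence
\begin{equation}\label{mu2}
\mu(x)=\inf\Big\{\int q|\phi|^2dZ\;:\;\phi\in\cF_x,\ \norm\phi=1\Big\}.
\end{equation}
The infimum does not change if we restrict $\phi$ to $\bigcup_N\cF_{x,N}$. By magnetic translation, it does not change if we replace $q$ by $q(\cdot-Z_0)$.

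Consider a sequence as in \eqref{sub}. Locally uniformly in $Z$,
\[
\sqrt k\,\pi_1(\exp_{x_k}(Z/\sqrt k))f_k=\sqrt k\,\pi_1(x_k)f_k+(\nabla_Z\pi_1)f_k+O(k^{-1/2}).
\]
By \eqref{split}, the left side is bounded in $L^2(|Z|\leqslant1)$. So we may assume that $\sqrt k\,\pi_1(x_k)f_k$ converges to some $h\in\cF_{x,N}\otimes(\Ker A_x)^\perp$.

The functions $b_k(Z)=2k\big(a_1(\exp_{x_k}(Z/\sqrt k))-\lambda\big)$ have uniformly Lipschitz square roots on compact sets, by Glaeser's inequality. Since $Q_{k,x_k}(f_k)$ is bounded, so are $b_k(0)$ and $db_k(0)$. We may therefore assume that $b_k$ converges to a non-negative polynomial of degree at most two with quadratic part $q$. Such a polynomial is at least $q(\cdot-Z_0)$ for some $Z_0$. Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf Q_{k,x_k}(f_k)\geqslant\int q(Z-Z_0)|f|^2dZ+\big\|A^{1/2}\big(h+A^{-1}(\nabla_ZA)f\big)\big\|^2+(Wf,f).
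\end{equation}
By \eqref{hankel} and \eqref{W0}, the last two terms add up to at least $(W_0f,f)$, with equality when $h=-\cP_x\big(A^{-1}(\nabla_ZA)f\big)$. With \eqref{mu2}, this proves the lower bound.

Conversely, fix $x\in\Sigma$, a unit $\phi\in\cF_{x,N-1}$, and a unit eigenvector $v$ for the least eigenvalue of $W_0(x)$. Let $f=\phi\otimes v$, and let $h$ be as in the case of equality; it has degree at most $N$. By the same pointwise limits, and by dominated convergence based on \eqref{frozen},
\[
Q_{k,x}(f+k^{-1/2}h)\longrightarrow\int q|\phi|^2dZ+\min\Spec W_0(x).
\]
This proves the upper bound.

It remains to prove genericity. The condition that $a_1$ be simple on $\Sigma$ is open. For density, take $x\in\Sigma$ and a smooth $(1,0)$--form $\eta$ with $\eta_x(w_1)\neq0$. Replace the metric $|v|^2$ of $T^{(1,0)}X$ by $|v|^2+\varepsilon|\eta(v)|^2$. Then $a_1(x)$ falls below the old value of $\lambda$. By the minimax principle on $\Ker\eta$, $a_2$ does so nowhere. Thus $a_1$ is simple on the new set $\Sigma$.
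\end{proof}

\begin{proof}[Proof of Corollary \ref{limit} (ii)]
Here all $a_j$ equal $\lambda$, and $A=2\lambda(p-1)$ in degree $p$. So (i) applies with $\Sigma=X$, $\mu=0$ and $\Ker A=\Lambda^{0,1}\otimes E$. Also $\theta=0$, since $\Theta=\omega$ is coclosed. We compute $W_0$.

On an almost K\"ahler manifold the tensor $g((\nabla_\cdot J)\cdot,\cdot)$ has type $(3,0)+(0,3)$, and its cyclic sum vanishes. Hence $g(\nabla^{TX}_{\ow_j}\ow_l,\ow_m)=-T_{lmj}$. Let $\widetilde\nabla$ be the degree preserving connection induced by $\nabla^{1,0}$ and $\nabla^E$. By \cite[(2.3)]{MM1},
\[
\nabla_{\ow_j}=\widetilde\nabla_{\ow_j}+B_j,\qquad\nabla_{w_j}=\widetilde\nabla_{w_j}-B_j^*,\qquad B_j=-\frac12\sum_{l,m}T_{lmj}\,\ow^l\wedge\ow^m\wedge{} .
\]
Put $|T|^2=\sum|T_{ijl}|^2$, $B=\sum B_j^*B_j$ and $r^E=\sum R^E(w_j,\ow_j)$. In degree $0$ we have $B=\frac12|T|^2$. For $u=\sum\ow^l\otimes u_l$,
\begin{equation}\label{B}
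\langle Bu,u\rangle=\frac12|T|^2|u|^2-\sum_{i,j}\Big|\sum_l\overline{T_{lij}}\,u_l\Big|^2 .
\end{equation}
With $R'=R^E+\frac12\Tr R^{1,0}$, the degree preserving part of $V$ is
\[
\tfrac14K-\sum_jR'(w_j,\ow_j)+2\sum_{l,m}R'(w_l,\ow_m)\,\ow^m\wedge i_{\ow_l}.
\]
Since $\sum\ow^j\wedge B_j=0$, we have $D_ks=\sqrt2\,\nabla''s$ for sections $s$ of $L^k\otimes E$. Compute $\norm{D_ks}^2$ also from the Lichnerowicz formula and Lemma \ref{BK}, the latter with $E$ in place of $F$. Comparison gives
\[
\tfrac14K-\tfrac12\sum_j\Ric'_{j\bar j}=-\tfrac12|T|^2 .
\]

Let a matrix $M_{l\bar m}$ act on $\Lambda^{0,1}\otimes E$ through the form $\sum\langle M_{l\bar m}u_l,u_m\rangle$. The degree preserving part of $R^F(w_j,\ow_j)$ is the curvature of $\widetilde\nabla$ plus $[B_j,B_j^*]$, and $B_j^*$ vanishes in degree one. Therefore
\[
\pi_0V\pi_0=-\tfrac12|T|^2-r^E+2R^E+\Ric',\qquad\pi_0\rho\,\pi_0=r^E+\Ric''-B+\tfrac13|T|^2 .
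\]
Finally $(\nabla_{\ow_j}A)\pi_0=-4\lambda B_j\pi_0$, and $A=4\lambda$ in degree three. So the remaining terms of $W_0$ equal
\[
\lambda^{-1}\cdot16\lambda^2\Big(\frac1{4\lambda}-\frac1{6\lambda}\Big)B=\frac43B .
\]
The total is $W_0=\Ric'+\Ric''+2R^E+\frac13B-\frac16|T|^2$. By \eqref{B}, this is \eqref{ak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit} (iii)]
Fix $N$. The structure $J$ is analytic, and $A$ acts trivially on $E$. Cover $X$ by finitely many compact coordinate cubes, on which we use analytic frames of $T^{(1,0)}X$ and smooth unitary frames of $E$. The form in \eqref{m} then has the matrix
\[
kM_0(x)+\sqrt kM_1(x)+M_2(x)+\Id\otimes W(x)
\]
in an orthonormal basis, with $M_0,M_1,M_2$ analytic near the cube. Replace $W$ on each cube by a hermitian polynomial at uniform distance at most $1/N$. The resulting minimum, as a function of the real variable $k\geqslant1$, is definable in the o-minimal structure $\R_{\mathrm{an}}$. It is therefore eventually monotone \cite[\S4]{DM}. It is bounded on the integers, so it converges. By \eqref{maineq}, the upper and lower limits of $\nu_k-2k\lambda$ differ by at most $C/N$, and $N$ is arbitrary.
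\end{proof}

\begin{rem}\label{sharp}
Take a flat torus with $n=1$ and trivial $E$. Let $a_1$ depend only on $\re z$ and have a single minimum in that variable, which is non-degenerate. Then $q=\gamma(\re z)^2$ with $\gamma>0$. By \eqref{hankel}, the first term of \eqref{fatou} is $\mu+\gamma\norm{(\xi-b)f}^2$, where $\xi=\cP(\re z)\cP$ and $b\in\R$. The commutator of $\xi$ with $\xi'=\cP(\im z)\cP$ is a non-zero constant, and $\norm{\xi'f}^2\leqslant CN$. Hence $\norm{(\xi-b)f}^2\geqslant c/N$, and $\liminf_km_{k,N}\geqslant c_\infty+c/N$. So the order of the error in \eqref{maineq} is optimal.
\end{rem}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $X=\C^2/10(\Z+\ii\,\Z)^2$, with the flat metric for which the vectors $w_j=\partial/\partial z_j$ are orthonormal, and let $\lambda=\pi$. Choose a holomorphic line bundle $L$ with a metric whose local weight is $2\lambda|z|^2$. Write $\cL\psi(v)=\sum\psi_{l\bar m}v_l\bar v_m$ for the Levi form. We will modify the metric so that $\min a_1=\lambda$. For such a metric, with local weight $\phi$, \eqref{Lich} and Lemma \ref{BK} give on $F=\Lambda^{0,1}$
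\begin{equation}\label{flat}
(H_ks,s)=2\norm{\nabla''s}^2+k(As,s),\qquad\langle Av,v\rangle=2\big(\cL\phi(v)-\lambda|v|^2\big).
\end{equation}
Moreover $W=-S$. This vanishes wherever $A=0$, since $\nabla A=0$ there. Put $e(k)=\inf\Spec H_k$.

\emph{Step 1: the initial metric.} Write $z_2=x+\ii\,y$ and $\varrho=|z_1|^2+2x^2$. Choose a smooth $h\geqslant0$ on $\R$ with $|h''|\leqslant1$, whose zeros are $0$ and $2^{-j}$ $(j\geqslant1)$, all of infinite order. For $0<\varepsilon\leqslant1$, to be fixed below, set
\[
\psi=|z_1|^4+x^4+\varepsilon\big(\varrho^2+h(y)\varrho\big).
\]
We have $\cL\varrho(v)=|v|^2$, $|\partial\varrho(v)|^2\leqslant2\varrho|v|^2$ and $h'^2\leqslant2h$. Hence
\[
\cL(\varrho^2+h\varrho)(v)\geqslant\big(2\varrho+h-2\sqrt{h\varrho}-\tfrac14\varrho\big)|v|^2\geqslant\tfrac14(\varrho+h)|v|^2,
\]
and so
\begin{equation}\label{levi}
\cL\psi(v)\geqslant4|z_1|^2|v_1|^2+3x^2|v_2|^2+\tfrac\varepsilon4(\varrho+h)|v|^2 .
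\end{equation}
Thus $\cL\psi$ is positive definite except at $0$ and at the points $p_j=(0,\ii\,2^{-j})$. At these points it is zero.

Let $\vartheta$ be smooth and convex, constant for $t\leqslant1$, with $\vartheta'(t)>0$ for $t>1$ and $\vartheta(t)=t$ for $t\geqslant4$. Let $\chi$ be a cut-off equal to $1$ on $\{|z|\leqslant2\}$ and supported in $\{|z|<3\}$. On this ball replace the weight by
\[
\phi=\lambda|z|^2+\lambda\vartheta(|z|^2)+\sigma\chi\psi .
\]
For small $\sigma>0$ we have $\min a_1=\lambda$ and $\Sigma=\{0,p_1,p_2,\dots\}$. In the unit ball, $\langle Av,v\rangle=2\sigma\cL\psi(v)$.

Call a metric \emph{admissible} if $a_1\geqslant\lambda$, its set $\Sigma$ is obtained from this one by removing finitely many $p_j$, and it agrees with the initial metric near $\Sigma$. Put $c_0=\sigma/(2\lambda)$.

\emph{Step 2: every admissible metric has $\liminf e(k)\geqslant3c_0$.} Take a sequence as in \eqref{sub}. We may assume that $\sqrt k\re z_l(x_k)$ tends to some $b_l\in[-\infty,\infty]$ for $l=1,2$. At the limit point, $W=0$ and $a_1=a_2=\lambda$. Let $f^1,f^2$ be the components of $f$. By \eqref{levi}, Fatou's lemma and \eqref{hankel},
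\[
\liminf Q_{k,x_k}(f_k)\geqslant6\sigma\sum_{l=1}^2\int(b_l+\re z_l)^2|f^l|^2dZ\geqslant\frac{6\sigma}{4\lambda}=3c_0 .
\]
This holds for every $N$, so Theorem \ref{main} gives the claim.

\emph{Step 3: a small perturbation lowers one value $e(k)$.} Take an admissible metric and a point $p_j\in\Sigma$. Put $\zeta=z-p_j$ and $\delta=(\varepsilon k)^{-1/2}$. Let $\chi_j$ be a cut-off equal to $1$ near $p_j$. We take its support in the part of the unit ball where the metric is the initial one, and away from the other points of $\Sigma$. Replace $\psi$ by
\[
\psi_\delta=\psi+\chi_j\big(|\zeta_1^2-\delta\zeta_2|^2-|\zeta_1|^4+\varepsilon^2\delta^2|\zeta|^2\big).
\]
The perturbation tends to $0$ in $C^\infty$ as $k\to\infty$. On a fixed ball $U$ around $p_j$,
\[
\psi_\delta=|\zeta_1^2-\delta\zeta_2|^2+x^4+\varepsilon(\varrho^2+h\varrho)+\varepsilon^2\delta^2|\zeta|^2
\]
is non-negative and strictly plurisubharmonic. On the rest of the support, $\cL\psi$ is uniformly positive. So for large $k$ the new metric is admissible, with $p_j$ removed from $\Sigma$.

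Choose a holomorphic frame $\mathbf e$ of $L$ on $U$ with $|\mathbf e|^2=\exp(-\lambda|\zeta|^2-\sigma\psi_\delta)$, and a fixed cut-off $\chi'\in C_c^\infty(U)$ equal to $1$ near $p_j$. Test \eqref{flat} on
\[
s_k=\chi'\big(\ow^1+2\delta^{-1}\zeta_1\ow^2\big)\otimes\mathbf e^k .
\]
The ratio $\norm{\nabla''s_k}/\norm{s_k}$ is exponentially small. The vector $v=(1,2\zeta_1/\delta)$ is annihilated by $d(\zeta_1^2-\delta\zeta_2)$. In the variable $Z=\sqrt k\,\zeta$ we have $v=(1,2\sqrt\varepsilon Z_1)$ and $k\psi_\delta\to0$. Since $h$ is flat at $2^{-j}$,
\[
k\,\cL\psi_\delta(v)\longrightarrow12\varepsilon(\re Z_2)^2|Z_1|^2+\varepsilon\,\cL(\varrho^2)_Z(v)+\varepsilon|v|^2\leqslant C_1\varepsilon(1+|Z|)^4 .
\]
By dominated convergence, $\lim_k(H_ks_k,s_k)/\norm{s_k}^2\leqslant C_2\varepsilon\sigma$, where $C_1$ and $C_2$ are absolute constants. We fix $\varepsilon$ at the outset so that $C_2\varepsilon<1/(2\lambda)$. Then, for every large $k$, the metric perturbed with this $k$ has $e(k)<c_0$.

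\emph{Step 4: iteration.} For fixed $k$, the number $e(k)$ depends continuously on the metric. Suppose an admissible metric with $\Sigma=\{0,p_j,p_{j+1},\dots\}$ satisfies
\[
e(k_i)>2c_0,\qquad e(k_i')<c_0\qquad(i<j).
\]
By Step 2 there is $k_j$, larger than the previous indices, with $e(k_j)>2c_0$. Apply Step 3 at $p_j$ with an index $k_j'>k_j$. Take it so large that the perturbation has $C^j$--norm at most $2^{-j}$ and preserves these finitely many strict inequalities.

The resulting metrics converge in $C^\infty$. The limit has $a_1\geqslant\lambda$, with equality at $0$. It satisfies $e(k_j)\geqslant2c_0$ and $e(k_j')\leqslant c_0$ for all $j$. By \eqref{nu}, the sequence $\nu_k-2k\lambda$ does not converge.
\end{proof}

\section{Covering manifolds}\label{s5}

Let $\widetilde X\to X$ be a Galois covering, and lift all the data. Let $\widetilde D_k$ be the self-adjoint Dirac operator on $L^2$ forms over $\widetilde X$, and put $\widetilde\nu_k=\inf\big(\Spec\widetilde D_k^2\smallsetminus\{0\}\big)$.

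\begin{theorem}
Theorem \ref{main} holds for $\widetilde\nu_k$, with the same numbers $m_{k,N}$. In particular $\widetilde\nu_k=\nu_k+O(k^{-1/5})$, and Corollary \ref{limit} holds for $\widetilde\nu_k$.
\end{theorem}

\begin{proof}
Estimates \eqref{G1} and \eqref{G2} are proved on $\widetilde X$ in \cite[\S4]{MM1}, and \eqref{nu} follows by polar decomposition. Elements of $\cH_k$ lie in all the uniform Sobolev spaces, which justifies the integrations by parts of Section \ref{s2}.

Estimate \eqref{K1} holds on $\widetilde X$ by \cite[Theorem 1.2]{KMM}. By \cite[Theorem 1.3]{KMM}, the kernel on $X$ is the sum of the translates of the kernel on $\widetilde X$. The volume of balls in $\widetilde X$ grows at most exponentially. So the two kernels differ by $O(e^{-c\sqrt k})$ near the diagonal, and \eqref{K2} holds on $\widetilde X$. The volume bound also makes the Schur tests of Section \ref{s3} valid for large $k$. The functions $\chi_i$ now form a locally finite family.

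No step used discreteness of the spectrum, and the local models at a point of $\widetilde X$ are those at its image in $X$. The proofs of Theorems \ref{reduction} and \ref{melin} therefore apply unchanged.
\end{proof}

\end{document}
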